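\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dl}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\title[Amalgams of type $(3,2;2,2)$]{The distance factors of weakly locally projective amalgams of type $(3,2;2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B25, 05C25, 20D08}

\begin{document}

\begin{abstract}
Let $G$ act with finite vertex stabilisers on a connected bipartite graph of valencies $7$ and $3$, the stabilisers inducing $L_3(2)$ and $S_3$ on the neighbourhoods. Giudici, Ivanov, Morgan and Praeger classified the resulting amalgams for one prescribed sequence of distance factors, that of $M_{24}$ and $He$. We determine all the sequences that occur; there are exactly thirteen. This is the analogue of Trofimov's theorem for these graphs. In particular, an element of $G$ fixing the ball of radius $5$ about a vertex of valency $7$ is trivial, and the stabiliser of such a vertex has order at most $193536$. Both bounds are sharp.
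\end{abstract}
\maketitle

\section{Introduction}

Let $\Dl$ be a connected locally finite graph and $G$ a group of automorphisms of $\Dl$. For a vertex $x$, write $\Dl(x)$ for its neighbourhood, $G(x)$ for its stabiliser, and $G_i(x)$ for the subgroup fixing every vertex within distance $i$ of $x$. The quotients $G_i(x)/G_{i+1}(x)$ are the \emph{distance factors}. The action is \emph{weakly locally projective} if each $G(x)$ induces on $\Dl(x)$ a group between $L_n(q)$ and $\mathrm P\Gamma\mathrm L(n,q)$, acting on the points of the projective space, where $n$ and $q$ may depend on $x$. It has \emph{type} $(3,2;2,2)$ if every edge $\{x,w\}$ can be labelled so that $G(x)$ induces $L_3(2)$ of degree $7$ and $G(w)$ induces $S_3$ of degree $3$. Its \emph{amalgam} is then $\{G(x),G(w)\}$.

For cubic graphs the amalgams were found by Djokovi\'c and Miller \cite{DM} and by Goldschmidt \cite{Go}, following Tutte \cite{Tu}. For vertex-transitive actions with finite stabilisers, Trofimov determined the possible distance factors (see \cite{Tr}), and Ivanov and Shpectorov \cite{IS} used this to classify a large family of amalgams with $q=2$.

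Giudici, Ivanov, Morgan and Praeger \cite{GIMP} pointed out that no such theorem was available without vertex-transitivity. They therefore took type $(3,2;2,2)$ and \emph{assumed} the distance factors of the tilde geometries of $M_{24}$ and $He$, which form row 8 of the table below. Under that assumption they proved that there are exactly two amalgams, one with completions $M_{24}$ and $He$, and one with completion $A_{16}$ \cite[Theorem 1.3 and Section 5]{GIMP}. Ivanov has since continued the study of type $(n,2;2,2)$ under further structural hypotheses \cite{I1,I2,I3}. To our knowledge, no unconditional bound on $|G(x)|$ was known, even for $n=3$. We remove the assumption on the distance factors.

\begin{theorem}\label{main}
Let $G$ act on $\Dl$ weakly locally projectively of type $(3,2;2,2)$, with finite vertex stabilisers. Let $x$ have valency $7$ and put $G_i=G_i(x)$. Then $G_5=1$, and the distance factors are given by one of the following rows. Every entry occurs.
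\[
\begin{array}{c|cccc|l}
 & G_1/G_2 & G_2/G_3 & G_3/G_4 & G_4/G_5 & \text{Example}\\ \hline
1 & C_2^i\ (i=0,1,3,4,6,7) & 1&1&1& A_7,\ \text{subgroups of } S_3\wr L_3(2)\\
2 & 1 & C_2^3&1&1& G_2(3)\\
3 & C_2 & C_2^3&1&1& \text{Section \ref{sec:ex}}\\
4 & C_2 & C_2^3&1&C_2^2& \text{Section \ref{sec:ex}}\\
5 & C_2 & C_2^6&1&C_2^3& \Om_8^+(2)\rtimes S_3\\
6 & C_2 & S_4\times S_4&1&1& L_3(2)\wr S_3\\
7 & C_2^3 & C_2^3&1&1& Sp_6(2)\\
8 & C_2^3 & C_2^3&1&C_2& M_{24},\ He,\ A_{16}
\end{array}
\]
\end{theorem}

Together with \cite[Theorem 1.3]{GIMP}, this gives the following.

\begin{corollary}
There are finitely many finite amalgams of type $(3,2;2,2)$, and the largest value of $|G(x)|$ is $193536$. If $G_3(x)\neq1$ and $|G_1(x):G_2(x)|>2$, then the amalgam is one of the two related to $M_{24}$, $He$ and $A_{16}$.
\end{corollary}

In the language of \cite{MSV}, the pair $[L_3(2),S_3]$ is locally-restrictive. We do not count the isomorphism classes of amalgams in the rows other than 8, and we do not treat $n\geq4$.

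The proof uses critical paths and their shifts, that is, the amalgam method of Goldschmidt, Delgado and Stellmacher \cite{Go,DGS}. Lemma \ref{cases} is an argument of Thompson--Wielandt type (compare \cite{vB}). Beyond textbook facts, the only outside result needed to restrict the distance factors is Baumann's pushing up theorem, stated in Section \ref{sec:II}. Sections \ref{sec:I}--\ref{sec:dual} show that the table is complete. Section \ref{sec:ex} gives the examples, for which we claim no novelty.

\section{Points, lines and planes}

The groups $G_i(x)$ depend only on the amalgam, so we may assume that $\Dl$ is a tree \cite[Chapter I, \S4]{Se}. We call the vertices of valency $7$ \emph{points} and the others \emph{lines}, and regard a line as a set of three points. We write $u\sim x$ if $u$ and $x$ are distinct points of a line, which is then denoted $ux$. For points, $d(u,x)$ is half their distance in $\Dl$. Throughout, $w=\{x,y,z\}$ is a line. Subgroups indexed by vertices are carried to other vertices by conjugation.

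The lines through $x$ are the nonzero vectors of the natural module $E=E_x$. A \emph{plane} at $x$ is a $2$-subspace of $E$, and we identify it with the nonzero element of $E^*$ vanishing on it. Thus $w^\perp$ consists of $0$ and the three planes through $w$. Let $T$ be the four-group of transvections with centre $w$. An involution of $T$ has a plane through $w$ as its axis, and moves the four lines outside it.

Put $K_w=G_1(w)$ and $Q_w=O_2(K_w)$. Since $|G(x,w):K_w|=2$, the group $K_w$ induces $A_4$ or $S_4$ on $E$. So it is irreducible on $T$, $E/w$ and $w^\perp$, and transitive on the other six lines through $x$.

\begin{lemma}\label{F}
\begin{itemize}
\item[(1)] A subgroup of $G(x,w)$ is trivial if it is normalised by a subgroup of $G(x)$ transitive on $\Dl(x)$ and by a subgroup of $G(w)$ transitive on $\Dl(w)$.
\item[(2)] Let $1\ne A_x\trianglelefteq G(x)$ with $A_y\le G(x,w)$. Then no element of $G(x)$ that moves $w$ normalises $A_xA_y$.
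\end{itemize}
\end{lemma}
\begin{proof}
In (1) the normaliser is edge-transitive. Suppose that (2) fails. The only proper overgroups of $A_4$ in $L_3(2)$ are its normaliser and $L_3(2)$. So $N_{G(x)}(A_xA_y)$, which contains $K_w$, is transitive on $\Dl(x)$ and has index at most $2$. Being normal in $G(x)$, it also normalises $A_xA_z$. Now (1) applies to $A_xA_yA_z$.
\end{proof}

As $G(x,w)$ is maximal in $G(x)$ and in $G(w)$, part (1) applies to any subgroup of $G(x,w)$ that is normal in one of them and normalised by an element of the other outside $G(x,w)$.

Let $\Pi$ be the permutation module over $\mathrm{GF}(2)$ with basis $\gamma_a$, $a\in\Dl(x)$. Its submodules are $0$, $\la\one\ra$, $E^*$, $E^*\oplus\la\one\ra$, the even weight module and $\Pi$. So its quotients with nontrivial action are $E$ and $E\oplus\la c\ra$, which we call \emph{small}, and two of dimensions $6$ and $7$, which we call \emph{large}. The group $\cC=G_1(x)/G_2(x)$ is a submodule of $\Pi$: the \emph{word} of an element records the lines through $x$ on which it acts nontrivially.

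\begin{lemma}\label{mod}
Let $X$ be a $\mathrm{GF}(2)L_3(2)$-module and $X_0=\{v\in X: [v,T]\le\la\gamma_w\ra\}$ when $X$ is a quotient of $\Pi$.
\begin{itemize}
\item[(1)] If $X$ is small, then $|[X,T]|=2$ and $|X:C_X(T)|=4$, and $X$ is generated by $\gamma_w$ and the four $\gamma_a$ with $a$ outside any given plane through $w$. Also $X_0=X$ if $X=E$, and $X_0=\la\gamma_w,c\ra$ otherwise.
\item[(2)] If $X$ is large, then $|[X,g]|=4$ for each involution $g$, the subspace $X_0=C_X(T)$ has index $8$, and every hyperplane contains a vector $v$ with $|[v,T]|=4$.
\item[(3)] If an involution is a transvection on $X$, then $X$ is the direct sum of a trivial module and $E$ or $E^*$.
\end{itemize}
\end{lemma}
\begin{proof}
The three vectors $\gamma_a+\gamma_{a+w}$ all equal $\gamma_w$ in $E$ and $\gamma_w+c$ in $E\oplus\la c\ra$. They are independent in a large module, and in dimension $6$ their sum is $\gamma_w$. This gives (1) and (2). For (3), $L=L_3(2)$ is generated by three involutions, so $[X,L]$ and $X/C_X(L)$ have dimension at most $3$.
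\end{proof}

A \emph{flag} is a pair $F=(a,\alpha)$ of a line $a$ and a plane $\alpha\ni a$ at $x$. It is \emph{opposite} to $F'=(a',\alpha')$ if $a\notin\alpha'$ and $a'\notin\alpha$.

\begin{lemma}\label{flag}
On the $\mathrm{GF}(2)$-space with the flags as basis, let $\beta$ be the bilinear form equal to $1$ exactly on the opposite pairs, or exactly on the opposite pairs with $w\notin\la a,a'\ra$. Then $\beta$ has rank at least $4$ on the span of the vectors $F+F^g$, $g\in T$.
\end{lemma}
\begin{proof}
The form is $T$-invariant. So $\beta(F+F^g,F'+F'^{g'})$ is $0$ if $g=g'$, and is $N(F,F')=\sum_{h\in T}\beta(F,F'^h)$ if $T=\la g,g'\ra$. Choose $F,F'$ with $w$ outside $\alpha$, $\alpha'$ and $\la a,a'\ra$, and with $a\ne a'$. Exactly one $F'^h$ is opposite to $F$. Exactly two $F^h$ are, and both have $a^h=a+w$. Hence $N(F,F')=1$ and $N(F,F)=N(F',F')=0$. The four vectors formed from $F,F'$ and $g,g'$ therefore have a nonsingular Gram matrix.
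\end{proof}

Put $B_x=O^2(G_1(x))$. We divide the proof as follows.
\begin{itemize}
\item[] \emph{Case I}: $B_x\ne1$ or $\cC\le\la\one\ra$. Here we put $Q_x=O_2(G_2(x))$.
\item[] \emph{Case II}: $B_x=1$ and $\cC\ge E^*$. Here we put $Q_x=G_1(x)$.
\end{itemize}
In both cases $\Om_x=\Om_1(Z(Q_x))$ and $\Om_w=\Om_1(Z(Q_w))$.

\begin{lemma}\label{cases}
We have $C_{K_w}(Q_w)\le Q_w$, and $Q_w$ induces $T$ on $E_x$. In Case I, $Q_x=Q_w\cap G_1(x)$. If $B_x\neq1$, then $B_x$ induces $A_4$ on $E_y$.
\end{lemma}
\begin{proof}
By connectivity $G(x,w)$ is a $\{2,3\}$-group, so it is soluble. The group $O_3(K_w)$ is trivial on $E_x$, so it equals $O_3(G_1(x))$ and is trivial by Lemma \ref{F}. This gives the first claim. The others are clear if $B_x=1$, so suppose that $B_x\neq1$. If $B_x\le G_1(y)$, then $B_x=B_y$, against Lemma \ref{F}. So $B_x$, which is normal in $K_w$, induces $A_4$ on $E_y$.

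Suppose that $\sigma\in O_2(G_1(x))$ interchanges $y$ and $z$. Then $[\sigma,K_w]\le Q_w$, so $(K_w\cap G_1(y))Q_w$ is normalised by $\la G(y,w),\sigma\ra=G(w)$. It therefore contains $B_x$, although it induces a $2$-group on $E_y$. This contradiction shows that $O_2(G_1(x))=Q_x=Q_w\cap G_1(x)$. Finally $Q_w\ne Q_x$ by Lemma \ref{F}, so $Q_w$ induces $T$.
\end{proof}

Given a normal subgroup $Y_x\le\Om_x$ of $G(x)$, we put
\[
W_w=\la Y_x,Y_y,Y_z\ra,\qquad V_x=\la W_a: a\ni x\ra,\qquad U_x=\la V_u:u\sim x\ra .
\]
A \emph{path} is a sequence of points $x_i$ whose successive lines $w_i=x_{i-1}x_i$ are distinct. We abbreviate $Y_{x_i}$ to $Y_i$, and similarly for other symbols.

For the rest of this section suppose that $Y_x\le Q_w$, and that $Z_w=C_{Y_x}(Q_w)$ is a proper subgroup of $Y_x$ equal to $Y_x\cap Y_y$ and normal in $G(w)$. Let $m$ be the least value of $d(u,x)$ with $[Y_u,Y_x]\neq1$. Induction along a path shows that
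\begin{equation}\label{ball}
Y_u\le Q_x\quad\text{whenever } d(u,x)<m.
\end{equation}
In particular $m$ exists. A path $x_0,\dots,x_m$ is \emph{critical} if $[Y_0,Y_m]\ne1$.

Suppose also that $|Y_x:Z_w|=2$ and $m\ge2$. We write $v_u$ for an element of $Y_u\setminus Z_a$, where $a$ is the line joining $u$ to the rest of the configuration. For a critical path put $t=v_m$ and $\rho=[v_0,t]$. Then $C_{Y_0}(t)=Z_{w_1}$, and $\rho\in W_{w_1}\cap W_{w_m}$. A \emph{shift} is a critical path $u,x_0,\dots,x_{m-1}$ such that $t$ moves the line $ux_0$. A \emph{chain} is an infinite sequence of successive shifts $x_i,\dots,x_{i+m}$ ($i\le0$), with elements $t_i$ and $\rho_i$.

If $Y_x\cong E^*$, then $\rho\in Z_{w_1}=w_1^\perp$ exactly when $t$ fixes $x_0$, and then $t$ acts on $E_0$ as the transvection with centre $w_1$ and axis $\rho$.

\begin{lemma}\label{chain}
\begin{itemize}
\item[(1)] In a chain, if $i\le-m$ and $\rho_i\in Y_{i+1}$, then $\rho_i\in Z_{w_j}$ for $i+2\le j\le i+m-1$.
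\item[(2)] If $Y_x\cong E^*$, no chain has $\rho_i\in Z_{w_{i+1}}\cap Z_{w_{i+2}}\cap Z_{w_{i+3}}$ for all sufficiently negative $i$.
\end{itemize}
\end{lemma}
\begin{proof}
As $\rho_i\in W_{w_{i+m}}$, it commutes with $t_j$ for $i<j\le i+m-2$. Since $C_{Y_j}(t_j)=Z_{w_{j+1}}\le Y_{j+1}$, (1) follows by induction on $j$. In (2), both $\rho_i$ and $\rho_{i-1}$ would generate $Z_{w_{i+1}}\cap Z_{w_{i+2}}$. Then $w_i$ would lie in the axis $\rho_i$ of $t_i$, whereas $t_i$ moves $w_i$.
\end{proof}

\begin{lemma}\label{square}
Suppose that $Y_x\cong E^*$, $m=2$ and $V_x\le G_2(x)$. Let $\cO\ni y$ be a $Q_w$-invariant set of points collinear with $x$ that meets every line through $x$. Suppose that $[v_u,v_{u'}]\ne1$ whenever $u,u'\in\cO$ lie on different lines through $x$. Then $[V_x\cap Q_y,V_y]$ contains an element of order $4$.
\end{lemma}
\begin{proof}
Such a commutator lies in $Z_{ux}\cap Z_{u'x}$, so it is the plane $\la ux,u'x\ra$. Let $\pi_1,\pi_2,\pi_3$ be the planes through $w$, and choose $u_i\in\cO$ on a line of $\pi_i$ other than $w$. Then $g=v_{u_1}v_{u_2}v_{u_3}$ centralises $v_y$, so $g\in Q_y$. As $V_y$ induces $T$ on $E_x$, we may choose $h\in V_y$ with axis $\pi_3$. Modulo $Y_x$ we have
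\[
[g,h]\equiv v_{u_1}v_{u_1}^h\,v_{u_2}v_{u_2}^h\,(v_{u_3}v_{u_3}^h),
\]
and the last factor has square $1$ and commutes with the others. So $[g,h]^2$ is the sum of $\pi_1$, $\pi_2$ and the four planes missing $w$. This sum is $\pi_3$.
\end{proof}

\section{Determining $G(x)$ in Case I}\label{sec:I}

Throughout this section we assume Case I. Put $L_x=\la Q_a:a\ni x\ra$. Lemma \ref{cases} gives $[L_x,G_1(x)]\le Q_x$. So $L_x/Q_x$ is a perfect central extension of $L_3(2)$. It contains a four-group, and hence $L_x/Q_x\cong L_3(2)$.

If $Q_x=1$, then $G_2(x)$ centralises $Q_w$, so $G_2(x)=1$ and row 1 holds. We therefore assume that $Q_x\ne1$. Then $Q_x\neq Q_y$ by Lemma \ref{F}, and so $Q_w=Q_xQ_y$.

\begin{lemma}
If $\Om_w\not\le Q_x$, then row $6$ holds.
\end{lemma}
\begin{proof}
Here $Q_w=\Om_wQ_x$, so $\Phi(Q_w)=\Phi(Q_x)$, which is trivial by Lemma \ref{F}. Thus $L_x$ centralises $Q_x$. For $d\in L_x\cap K_w$ of order $3$, the group $F_x=[Q_w,d]$ is a four-group in $L=L_x'$. Hence $L\cong L_3(2)$ and $L_x=Q_x\times L$.

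Since $Q_y$ covers $Q_w/Q_x$, we have $F_x=[Q_y,d]\le Q_y$. So $Q_w=F_x\times F_y\times F_z\times N$ with $N=Q_x\cap Q_y\cap Q_z$, and $N=1$ by Lemma \ref{F}. The group $L\cap G(w)\cong S_4$ centralises $F_y$, so it lies in $K_w$. As $C_{K_w}(Q_w)=Q_w$, we get $K_w\cong S_4^3$ and $G(w)\cong S_4\wr S_3$. Thus $G(x)=L\times(S_4\wr C_2)$, and $G_2(x)\cong S_4\times S_4$ is faithful on $E_y\cup E_z$.
\end{proof}

From now on $\Om_w\le Q_x$. We take $Y_x=\Om_x$, so that $Z_w=\Om_w=Y_x\cap Y_y$ is proper in $Y_x$. As $Q_x\le Q_w$, a critical path has $Y_0\le Q_{w_m}$ and $Y_m\le Q_{w_1}$. Put $C_x=C_{Y_x}(L_x)$. Note that if $B_x=1$, then $G_2(x)=Q_x$ and
\begin{equation}\label{G34}
G_3(x)=G_4(x)=Q_x\cap\bigcap_{u\sim x}Q_u .
\end{equation}

\begin{lemma}
If $m=1$, then row $2$, $3$ or $4$ holds.
\end{lemma}
\begin{proof}
We have $Q_w=Y_xQ_y$, so $Q_x=Y_x(Q_x\cap Q_y)$ and $\Phi(Q_x)=\Phi(Q_x\cap Q_y)=\Phi(Q_y)$. By Lemma \ref{F}, $Q_x=Y_x$, and so $|Q_x:Z_w|=4$. An element of $Q_z\setminus Z_w$ is an involution $gh$ with $g\in Q_x\setminus Z_w$ and $h\in Q_y\setminus Z_w$. So $h$ centralises $g$ and is a transvection on $Q_x$. Lemma \ref{mod}(3) gives $Q_x=[Q_x,L_x]\times C_x$ with $[Q_x,L_x]\cong E$. Now $B_x$ centralises this absolutely irreducible module, and hence $Q_x/Z_w\cong Q_w/Q_y$. So $B_x=1$ by Lemma \ref{cases}.

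The group $Q_w'$ has order $2$, and $C_x,C_y,C_z$ are complements to it in $Z_w$. They intersect trivially by Lemma \ref{F}. So either they are trivial, or they are distinct and $|Z_w|=8$. By \eqref{G34}, $G_3(x)=G_4(x)=C_x$, and so $G_5(x)\le C_x\cap C_y\cap C_z=1$. If $C_x=1$ we have row 2 or 3. Otherwise an element interchanging $y$ and $z$ acts nontrivially on $C_x$. Then $G(x)\ne L_x$, so $\cC\neq0$ and we have row 4.
\end{proof}

\begin{lemma}
If $m\ge2$, then $B_x=1$ and $Y_x\cong E^*$.
\end{lemma}
\begin{proof}
Suppose first that $Y_x$ is not the sum of $E^*$ and a trivial module. Then every critical path satisfies
\[
[Y_0,Y_m]=[Y_0,Q_{w_1}]=[Y_m,Q_{w_m}].
\]
This is clear if $Y_x$ is the sum of $E$ and a trivial module. Otherwise there are no transvections, by Lemma \ref{mod}(3), so $Y_0$ and $Y_m$ each induce a four-group on the other.

Let $t\in Y_m$ move a line $w_0=\{x_0,u,u'\}$. If $Y_u$ centralised $Y_{m-1}$, then $[Y_u,t]\le[Q_{w_m},Y_m]\le Y_0$, against Lemma \ref{F}(2). So both $u$ and $u'$ give critical paths ending at $x_{m-1}$, and
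\[
[Y_u,Q_{w_0}]=[Y_{m-1},Q_{w_{m-1}}]=[Y_{u'},Q_{w_0}].
\]
This group is normal in $G(w_0)$ and centralised by $t$, against Lemma \ref{F}.

Thus $Y_x=Y_x^*\times C_x$ with $Y_x^*\cong E^*$. Put $J_{x,w}=[Y_x,Q_w]=w^\perp$, so that $Z_w=J_{x,w}\times C_x$. If $B_x=1$, then $C_x=C_{Z_w}(O^2(K_w))$ is trivial by Lemma \ref{F}, as required. We suppose that $B_x\ne1$ and obtain a contradiction.

The group $B_x$ centralises $Y_x^*$ and is irreducible on $J_{y,w}$. So $J_{y,w}\le C_x$, and the product $J_{x,w}J_{y,w}J_{z,w}$ is direct. We may therefore colour the points with three colours so that each line has all three, and points $u,u'\sim x$ have the same colour exactly when $J_{u,ux}=J_{u',u'x}$. The group $L_x$ preserves the colours of these points.

The group $H=O^2(L_x\cap K_w)$ centralises $J_{y,w}$, so it lies in $G_1(y)$. Hence $L_y$ normalises $Q_yH$, and so normalises $H$. Thus $F_{x,w}=O_2(H)$, which lies in $Q_w$ and induces $T$ on $E_x$, satisfies
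\begin{equation}\label{Fcol}
F_{x,w}=F_{u,uy}\quad\text{for all $u\sim y$ of the colour of $x$.}
\end{equation}

Take a critical path, so that $\rho\in J_{x_0,w_1}\cap J_{x_m,w_m}$. Suppose that $t$ moves $ux_0$ but that $u$ does not give a shift, and choose $v_u\in Y_u^*$. Then $\eta=[v_u,t]$ lies in $J_{x_m,w_m}$, and not in $Y_0$ by Lemma \ref{F}(2). As $Q_{w_1}$ preserves $\{u,u^t\}$,
\begin{equation}\label{eta}
1\ne[\eta,Q_0]\le[\eta,Q_{w_1}]\le J_{u,ux_0}.
\end{equation}
The two elements of $J_{x_m,w_m}\setminus Y_0$ differ by $\rho\in Y_0$. So \eqref{eta} cannot hold for points $u$ of two colours, and every critical path has a shift.

Renumber a chain so that $x_0,\dots,x_m$ lies far along it. By Lemma \ref{chain}(1), $\rho\in Z_{w_j}$ for $1\le j\le m$. By induction $\rho\in J_{u_j,w_j}$, where $u_j\in w_j$ has the colour of $x_0$. Moreover, if $0<j<m$ and $u_j=x_j$, then $\rho$ is the plane $\la w_j,w_{j+1}\ra$ at $x_j$. In particular $x_m$ has the colour of $x_0$. The same applies to any shift of this path. So only a point of the colour of $x_{m-1}$ can give a shift, and an element $\eta$ as above exists.

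Some $x_j$ with $0<j<m$ has the colour of $x_0$, for otherwise $\eta\in J_{x_m,w_m}=J_{x_0,w_1}\le Y_0$. There cannot be two, say $x_i$ and $x_j$ with $i<j$. Indeed, then $\rho_i=\la w_j,w_{j+1}\ra=\rho=\la w_i,w_{i+1}\ra$, and $t_i$ would fix $w_i$.

So $j$ is unique, $J_{x_0,w_1}=J_{x_j,w_j}$ and $\eta\in J_{x_j,w_{j+1}}\setminus J_{x_j,w_j}$. By \eqref{Fcol}, $F_{x_j,w_j}=F_{x_0,w_1}\le Q_{w_1}$. Hence $J_{x_0,w_1}=[\eta,F_{x_j,w_j}]\le J_{u,ux_0}$, which is false.
\end{proof}

\begin{lemma}
If $m=2$, then row $5$ holds.
\end{lemma}
\begin{proof}
We have $V_x\le Q_x$, $[V_x,Q_x]\le Y_x$ and $Q_w=V_yQ_x$. Suppose that $L_x$ is transitive on the $14$ points collinear with $x$. It then acts on them as $L_3(2)$ does on the cosets of $A_4$, and so is transitive on the ordered pairs on different lines. Since $[Q_y,V_y]\le Y_y$, this contradicts Lemma \ref{square}.

So $L_x$ has two orbits on these points, and $\cC\ne0$. Let $A$ and $A'$ be generated by the groups $Y_u$ for $u$ in the orbits of $y$ and of $z$. By Lemma \ref{square} both are abelian. Thus $A\le Q_y$ and $[A,Q_w]\le Y_xY_y$. By Lemmas \ref{F}(2) and \ref{mod}, $A/Y_x\cong A'/Y_x\cong E$. As $V_x=AA'$ is nonabelian, commutation is the exterior product $E\times E\to E^*$. So $|V_x|=2^9$, $Z(V_x)=Y_x$ and $C_{V_x}(W_w)=W_w$.

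An element of $Q_x$ induces on $A$ a linear map $E\to E^*$ sending each $a$ into $a^\perp$, that is, an alternating form. The same holds for $A'$. So $C=C_{Q_x}(V_x)$ has index at most $2^6$, and $Q_x=V_xC$. Then $Q_x\cap Q_y\cap Q_z=W_wC$ has Frattini subgroup $\Phi(C)$, which is trivial by Lemma \ref{F}. Hence $C=\Om_x=Y_x$ and $Q_x=V_x$. By \eqref{G34}, $G_3(x)=G_4(x)=Y_x$, and $G_5(x)\le\bigcap_{a\ni x}Z_a=1$.
\end{proof}

\begin{lemma}
We have $m\le2$.
\end{lemma}
\begin{proof}
Suppose that $m\ge3$. By Lemma \ref{chain} some critical path has no shift. If $t$ moves $w_0=\{x_0,u,u'\}$, then $[v_u,t]\in Z_{w_m}\setminus Y_0$ by Lemma \ref{F}(2). So $Z_{w_m}=\la\rho,[v_u,t]\ra\le V_0$, and all these commutators are congruent modulo $Y_0$.

In particular $Y_0\la v_uv_{u'}\ra$ is normalised by $t$, and so by $G(x_0)$. Its commutator with $Q_0$ lies in every $Z_a$ with $a\ni x_0$, and is thus trivial. Hence $v_uv_{u'}\in Y_0$. So $V_0/Y_0$ is a quotient of $\Pi$, and it is small by Lemma \ref{mod}(2).

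If $m=3$, then $\rho\in Y_1\cap Y_2=Z_{w_2}$, and so $Y_2=Z_{w_2}Z_{w_3}\le V_0$. Conjugating by $K_{w_1}$ gives $V_1\le V_0$, against Lemma \ref{F}. So $m\ge4$.

Let $s\in Z_{w_{m-1}}$. As $s\in Y_{m-2}\le Q_u$ and $V_u\le Q_{w_{m-2}}$, we have $[V_u,s]\le Y_u\cap Z_{w_{m-2}}$. So $t$ centralises $[V_u,s]$, which therefore lies in $Y_u\cap Y_{u^t}=\la\pi\ra$, where $\pi=\la w_0,w_1\ra$. Also $[W_a,s]\le Z_a$ for $a\ni u$. So $s$ centralises $W_a$ for the four lines $a\ni u$ with $\pi\notin Z_a$, and it centralises $W_{w_0}$. By Lemma \ref{mod}(1), it centralises $V_u$.

As $V_u$ also centralises $Z_{w_m}\le V_0$, it centralises $Y_{m-2}$ and $Y_{m-1}$. So $V_u\le Q_{w_m}$ and $[V_u,t]\le Z_{w_m}\le V_0$, against Lemma \ref{F}(2).
\end{proof}

\section{First reductions in Case II}\label{sec:II}

In Sections \ref{sec:II}--\ref{sec:dual} we assume Case II. Put $M_x=Q_x\cap Q_w$, a subgroup of index $2$ in $Q_x$, and $R_w=\la Q_x,Q_y\ra Q_w$. Since $[Q_x,K_w]\le Q_w$,
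\[
G(w)/Q_w=K_w/Q_w\times R_w/Q_w\cong S_3\times S_3 .
\]
Each Sylow $2$-subgroup of $K_w$ fixes one plane through $w$ at each point of $w$. We identify these three planes, so that $R_w$ fixes every plane through $w$.

As $\cC\ge E^*$, the groups $Q_x\cap Q_a$ for any two lines $a\ni x$ generate $Q_x$. Also $G$ is transitive on the paths $y,x,y'$, and $G(y,x,y')$ induces on $E_x$ all transvections with axis $\la xy,xy'\ra$.

We use Baumann's theorem \cite{Ba} (see also \cite{St}) in the following form. \emph{Let $H$ be a finite group with $H/O_2(H)\cong S_3$ and $C_H(O_2(H))\le O_2(H)$. If no nontrivial characteristic subgroup of a Sylow $2$-subgroup is normal in $H$, then $[O_2(H),O^2(H)]$ is a four-group in $Z(O_2(H))$.}

\begin{lemma}
If $M_x=M_y$, then $G_2(x)=1$, so row $1$ holds.
\end{lemma}
\begin{proof}
Put $N=M_x$ and $H=\la Q_x,Q_y\ra$. The dihedral group $H/N$ meets $Q_w/N$ in a $K_w$-invariant central subgroup. So $H/N\cong S_3$ and $H\trianglelefteq G(w)$. Suppose that $G_2(x)\ne1$. By Lemma \ref{F}, $F_w=[N,O^2(H)]\not\le G_2(x)$, and Baumann's theorem applies. Thus $F_w$ is a four-group, $N=F_w\times C_N(O^2(H))$ and $N'\cap F_w=1$.

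By $2$-transitivity, $F_a\not\le Q_b$ for all distinct lines $a,b\ni x$. So $[F_a,F_b]=[F_a,Q_x]=[F_b,Q_x]$ is a group $\la e\ra$ of order $2$ that does not depend on $a$ and $b$. Take three lines $a_i\ne w$ and elements $f_i\in F_{a_i}\setminus\la e\ra$. Then $f_1f_2$ and $f_2f_3$ lie in $N$ and have commutator $e\in F_w$, a contradiction.
\end{proof}

From now on $M_x\neq M_y$. Thus $M_x$ induces $T$ on $E_y$, and $Q_w=M_xM_y$.

\begin{lemma}
If $\Om_x\not\le Q_w$, then row $1$ or $7$ holds.
\end{lemma}
\begin{proof}
Choose $\sigma\in\Om_x\setminus Q_w$ and $\tau\in\Om_y\setminus Q_w$. They centralise $N=M_x\cap M_y$, so $N\trianglelefteq G(w)$ and $N\le M_z$. As $\sigma$ interchanges $M_y$ and $M_z$, we have $M_x=[M_y,\sigma]N$. Hence $Q_x=\Om_xN$ and $\Phi(Q_x)=\Phi(N)=1$. In particular $N\le Z(Q_w)$.

Suppose that $G_2(x)\neq1$. By Lemma \ref{F}, $G_2(x)\not\le N$, so $M_x=G_2(x)N$. Thus $T$ centralises the words of $\cC$ that vanish at $w$, which forces $\cC=E^*$.

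An element of $M_z\setminus N$ is an involution $gh$ with $g\in G_2(x)\setminus N$ and $h\in M_y\setminus N$. So $h$ centralises a hyperplane of $G_2(x)$. As $K_w$ is irreducible on the four-group $G_2(x)/(G_2(x)\cap N)$, Lemma \ref{mod}(3) shows that $G_2(x)$ is the sum of $E$ and a trivial module lying in $N$. The latter is centralised by $\tau$, so is $1$. Finally $G_3(x)\le N$ gives $G_3(x)=1$.
\end{proof}

From now on we also assume that $\Om_x\le Q_w$, so that $\Om_x\le G_2(x)$. The next lemma will be used with $|Y_x|=2$ and with $Y_x\cong E^*$. In it, $v_a$ denotes an element of $W_a\setminus Y_x$.

\begin{lemma}\label{quad}
Suppose that $|W_w:Y_x|=2$ and that $V_x$ is an abelian subgroup of $Q_x$. Then $[V_x,Q_x]\le Y_x$, and $V_x/Y_x$ is a small or large quotient of $\Pi$. Put $I_w=V_x\cap V_y$, use bars for images modulo $V_x$, and let $t\in G(x)$ move $w$.
\begin{itemize}
\item[(1)] We have $v_a\notin I_w$ for $a\neq w$, and $|V_x:I_w|\ge4$. Equality holds exactly when $V_x/Y_x\cong E$, or $V_x/Y_x\cong E\oplus\la c_x\ra$ with $c_x\in V_y$. In that case $I_w\trianglelefteq G(w)$ and $V_x/I_w\cong E/w$.
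\item[(2)] If $V_x/Y_x\cong E\oplus\la c_x\ra$ and $c_x\notin V_y$, then $t$ centralises neither $\bar c_y$ nor a subgroup of index at most $2$ in $\bar V_y$.
\item[(3)] Suppose that $V_x/Y_x$ is small, $U_x$ is abelian, and $t$ centralises a subgroup of index at most $2$ in $\bar V_y$. Then $\bar U_x\cong E^*$ and $\bar V_y=w^\perp$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertions follow from Lemma \ref{F}.

(1) The $K_w$-invariant group $I_w$ is proper in $V_x$, and $[I_w,Q_w]=[I_w,M_xM_y]\le W_w$. Now apply Lemma \ref{mod}.

(2) Suppose that $t$ centralises a subgroup of index at most $2$. By Lemma \ref{F}(2), it is the hyperplane $\bar V_y\cap\bar V_y^t$. This is invariant under $M_x\cap Q_{w^t}$, which has an element acting nontrivially on $E_y$. That element is a transvection with centre $\bar c_y$ on $\bar V_y\cong V_y/W_w$, so the hyperplane contains $\bar c_y$.

We may thus suppose that $t$ centralises $\bar c_y$, and then so does $\la K_w,t\ra=G(x)$. The map $q\mapsto[c_y,q]Y_x$ is a $G(x)$-homomorphism $Q_x\to V_x/Y_x$ that sends $M_x$ into $\la\gamma_w\ra$. Its image has order at most $4$, so lies in $\la c_x\ra$. Hence the kernel contains $M_x$, and so is $Q_x$. This gives $c_y\in V_z$, contrary to hypothesis.

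(3) By (2), $|\bar V_y|=4$. An element $\bar v\ne1$ of $\bar V_y$ is centralised by $t$ and by a Sylow $2$-subgroup $S$ of $K_w$, but not by $K_w$. As $\la S,t\ra$ contains $\la M_x,M_x^t\ra=Q_x$, it is the stabiliser in $G(x)$ of a plane. So $\bar V_y=\bar V_z$, and $\bar U_x$ is generated by seven elements indexed by the planes, any three through a line having product $1$.
\end{proof}

\section{The amalgams related to $M_{24}$ and $He$}\label{sec:M24}

In this section we assume that there is an involution $e_x\in Z(G(x))$ with $e_xe_ye_z=1$. We take $Y_x=\la e_x\ra$. As $e_y\in Q_w$ is centralised by $K_w$, it lies in $Q_x$. The $14$ involutions $e_u$ with $u\sim x$ are distinct by Lemma \ref{F}, so $C_{G(x)}(V_x)=G_2(x)$. Let $k$ be the least value of $d(u,x)$ with $[V_u,V_x]\ne1$. Then $V_u\le G_2(x)$ whenever $d(u,x)<k$.

\begin{lemma}\label{k0}
We have $k\ge1$. If $V_x/Y_x\cong E\oplus\la c_x\ra$, then $c_x\notin V_y$.
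\end{lemma}
\begin{proof}
If $k=0$, then $[e_u,e_{u'}]=e_x$ for all $u,u'\sim x$ on different lines. A product $c$ of seven elements $e_u$, one from each line, is central in $V_x$ and has square $e_x^{21}=e_x$. So $c\in G_2(x)$ and $\la c\ra\trianglelefteq G(x)$. As $O^2(K_w)$ centralises $c$, we have $c\in Q_y$. Then $e_x=c^2\in G_2(y)$, a contradiction.

Suppose that $c_x\in V_y$. Then $I_w=W_w\la c_x\ra$ has order $8$. The group $[I_w,Q_w]$ lies in $Y_x$ and is normal in $G(w)$, so it is trivial. Thus $c_x$ is centralised by $\la Q_a:a\ni x\ra=G(x)$. The subgroups $\la e_x,c_x\ra$ and $\la e_y,c_y\ra$ of $I_w$ intersect nontrivially, against Lemma \ref{F}.
\end{proof}

\begin{lemma}
If $k=1$, then row $8$ holds.
\end{lemma}
\begin{proof}
If $V_x\le Q_y$, then $[V_x,V_y]\le Y_x\cap Y_y=1$. So $V_x$ induces $T$ on $E_y$, and symmetrically. As $[V_x\cap Q_y,V_y]\le Y_y$, Lemma \ref{mod} shows that $V_x/Y_x$ is small. As $[V_x,V_y]\le V_y$, Lemma \ref{k0} gives $V_x/Y_x\cong E$. So $\cC=E^*$ and $V_x\cap Q_y=W_w$.

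We have $[G_2(x),V_y]\le W_w\le V_x$, and $U_x$ contains $O^2(G(x))$. So $O^2(G(x))$ centralises $G_2(x)/V_x$. Let $d\in K_w$ have order $3$ and put $C=C_{G_2(x)}(d)$. Then $G_2(x)=V_xC$. By the Three Subgroup Lemma, $C$ centralises $V_y=W_w[V_y,d]$, and likewise $V_z$. So $C=G_2(x)\cap G_2(y)\cap G_2(z)\trianglelefteq G(w)$. Hence $\Phi(G_2(x))=\Phi(C)=1$.

Since $Q_x\le O^2(G(x))G_2(x)$, the group $G(x)$ centralises $G_2(x)/V_x$. Commutation with an element of $G_2(x)$ therefore gives a $G(x)$-homomorphism $\cC\to V_x/Y_x$, that is, $E^*\to E$, and this is zero. So $[G_2(x),Q_x]\le Y_x$. Every homomorphism $\cC\to Y_x$ arises from $V_x$, whence $G_2(x)=V_x\Om_x$ and $V_x\cap\Om_x=Y_x$.

It follows that $\Om_x\le Z(G(x))$ and $|C:\Om_x|=2$. As $\Om_x\cap\Om_y=1$, we get $|C|\le4$. So $G_2(x)=V_x$, $G_3(x)=G_4(x)=Y_x$ and $G_5(x)=1$.
\end{proof}

Suppose now that $k\geq2$, and take a path $x_0,\dots,x_k$ with $[V_0,V_k]\ne1$. This commutator lies in $V_0\cap V_k$. In this section we say that $u\sim x_0$ \emph{shifts} the path if $V_k$ moves $u$ and $[V_u,V_{k-1}]\ne1$. If $V_k$ moves $u$ but $u$ does not shift the path, then $V_u\le G_2(x_{k-1})\le Q_{w_k}$.

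\begin{lemma}\label{k2}
If $s\in V_k\cap Q_0$ moves $u$, then $u$ shifts the path. Moreover $V_x/Y_x\cong E$.
\end{lemma}
\begin{proof}
Suppose that $u$ does not shift the path. Then $|V_u:C_{V_u}(s)|\le|s^{Q_{w_k}}|$. This is at most $4$ if $V_x/Y_x$ is small, and at most $8$ in any case. But $C_{V_u}(s)$ lies in $V_u\cap V_{u^s}$ and does not contain $e_u$. So its index is at least $8$, and at least $16$ if $V_x/Y_x$ is large. This proves the first claim.

Suppose that $V_x/Y_x$ is large, and that $V_k\cap Q_0$ centralises $V_0$. Then $V_k\not\le Q_0$, so $|[V_0,V_k]|\ge4$ and $V_0\not\le Q_k$. As $C_{V_k}(V_0)=V_k\cap Q_0$ has index at most $4$, Lemma \ref{mod}(2) shows that $V_k$ induces $T$ on $E_0$ and that $|V_0:V_0\cap Q_k|=2$. But $[V_0\cap Q_k,V_k]\le Y_k$, against the same lemma.

So in the large case $V_k\cap Q_0$ never centralises $V_0$, and hence $e_0\in V_k$. Some $s\in V_k\cap Q_0$ moves a point $u$, which shifts the path. Applying the last conclusion to the shifted path gives $e_u\in V_{k-1}$. Then $s$ centralises $e_u$, a contradiction.

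Finally suppose that $V_x/Y_x\cong E\oplus\la c_x\ra$. Choose $t=e_{k+1}\in V_k$ not centralising $V_0$, and let $t$ move $u$. Then $t$ centralises $[V_u,V_{k-1}]\le\la e_u,e_0c_u\ra$. It does not centralise $e_u$. Nor does it centralise an element of $c_uW_{ux_0}$, by Lemma \ref{k0} if $t$ fixes $ux_0$ and by Lemma \ref{quad}(2) otherwise. So no such $u$ shifts the path. Hence $t\notin Q_0$, and we may take $u$ on a line moved by $t$. Now $|V_u:C_{V_u}(t)|\le4$, and $e_u\in V_0$ is not centralised by $t$. This contradicts Lemma \ref{quad}(2).
\end{proof}

\begin{lemma}
We have $k\le1$.
\end{lemma}
\begin{proof}
Suppose that $k\geq2$. By Lemma \ref{k2}, $[V_0,V_k]\le W_{w_1}\cap W_{w_k}$.

Let $k=2$, and let $y'\sim x$ lie on a line $w'\neq w$. Commutation is a nonzero form $V_y/W_w\times V_{y'}/W_{w'}\to Y_x$. The nonzero vectors of the two spaces correspond to the flags on $w$ and on $w'$. Invariance under $G(y,x,y')$ shows that the form is nonzero exactly on opposite flags. Now $U_y$ induces $T$ on $E_x$, so $[U_x,U_y]$ is nonabelian by Lemma \ref{flag}. But it lies in $U_x\cap U_y$, whose derived group lies in $Y_x\cap Y_y=1$.

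So $k\ge3$. If $u$ shifts the path, then $[V_u,V_{k-1}]\le C_{W_{ux_0}}(V_k)=Y_0$. A second shift would in the same way give $e_u\in V_{k-2}$, and $V_k$ would centralise $e_u$. We may therefore assume that no point shifts the path.

Let $t\in V_k$ move a line $ux_0$; such an element exists by Lemma \ref{k2}. Then $[V_u,t]\le W_{w_k}$, and $W_{w_k}$ meets $V_0$ nontrivially. As $[V_u,t]\not\le V_0$ by Lemma \ref{F}(2), we have $W_{w_k}\le U_0$, and Lemma \ref{quad}(3) applies. So each coset of $V_x$ in $U_x$ meets $V_y$ for points $y$ on three different lines. Since $[V_y,G_2(x)]\le W_w$, it follows that
\[
[U_x,G_2(x)]\le Y_x .
\]

If $k=3$, this gives $[V_0,V_3]\le Y_1\cap Y_2=1$. So $k\ge4$. Then $[U_u,V_{k-1}]$ lies in $Y_u$ and in $U_{k-2}$. As $t$ centralises $U_{k-2}$ but not $e_u$, this commutator is trivial. Thus $U_u\le Q_{w_k}$ and $[U_u,t]\le W_{w_k}\le U_0$, against Lemma \ref{F}(2).
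\end{proof}

\section{The natural module}\label{sec:nat}

In this section and the next we assume that there is no involution as in Section \ref{sec:M24}, and we derive a contradiction.

\begin{lemma}
The group $O^2(R_w)$ centralises $\Om_w$.
\end{lemma}
\begin{proof}
Suppose not, and let $X_w\le[\Om_w,O^2(R_w)]$ be a minimal normal subgroup of $G(w)$. Put $X_0=[X_w,Q_x]=C_{X_w}(Q_x)\le\Om_x$. Then $|X_0|\in\{2,4\}$ and $|X_w|=|X_0|^2$. If $X_0$ were normal in $G(x)$, it would be central of order $2$, contrary to our assumption. So $Q_w$ acts nontrivially on $X_x=\la X_0^{G(x)}\ra\le\Om_x$.

Choose vertices $p,q$ of $\Dl$ at least distance $b$ with $[X_p,X_q]\neq1$, and let $q'$ be the neighbour of $q$ towards $p$. Then $b\ge2$, and $X_r\le Q_{r'}$ for vertices at distance less than $b$.

Suppose that $p=x$ is a point. Choose $t\in X_q\setminus Q_x$, taking a conjugate of an element of $X_0$ if $q$ is a point. Then $|t^{Q_{q'}}|<2|X_0|$. Label so that $t$ moves $w$. If $[X_w,X_{q'}]\neq1$, then this commutator is $X_0$ and is centralised by $t$, so $X_0\trianglelefteq G(x)$. Hence $X_w\le Q_{q'}$ and $|X_w:C_{X_w}(t)|<2|X_0|$. But $C_{X_w}(t)$ is centralised by $\la M_x,M_x^t\ra=Q_x$, so it is a proper subgroup of $X_0$. This is a contradiction.

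So all such pairs consist of lines. Let $p=w$, and let $t\in X_q$ move $x$. Then $X_x\le Q_{q'}$, so $|X_x:C_{X_x}(t)|\le2$. But $C_{X_x}(t)\le X_x\cap X_{x^t}$ is centralised by $Q_w$ and does not contain $X_0$, so it has index at least $4$.
\end{proof}

By Lemma \ref{F} we now have $Z(G(x))=1$. For every normal subgroup $1\ne Y_x\le\Om_x$ of $G(x)$, the group $Z_w=C_{Y_x}(Q_w)=Y_x\cap Y_y$ is normal in $G(w)$ and proper in $Y_x$. So critical paths are defined. For such a path and $t\in Y_m$,
\begin{equation}\label{orb}
|Y_0:C_{Y_0}(t)|\le|Y_0:Y_0\cap Q_{w_m}|\cdot|t^{Q_{w_m}}|\le 2\,|t^{Q_{w_m}}|\le8 .
\end{equation}
If $t$ moves $x_0$, then $C_{Y_0}(t)\le Z_{w_1}$.

\begin{lemma}\label{two}
If $Z(G(w))\neq1$, we may choose $Y_x\cong E$. Otherwise we may choose $Y_x\cong E^*$.
\end{lemma}
\begin{proof}
Let $e_w\in Z(G(w))$ be an involution. Then $e_w\in\Om_x$, and $Y_x=\la e_a:a\ni x\ra$ is a quotient of $\Pi$. In \eqref{orb} we take $t$ among the generators $e_a$, so that $|t^{Q_{w_m}}|\le2$. If $Y_m$ moves $x_0$, or $Y_0$ moves $x_m$, we get $|Y_x:Z_w|\le4$. Otherwise $t$ is a transvection on $Y_0$. So $Y_x$ is small, and it is $E$ because $Z(G(x))=1$.

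If $Z(G(w))=1$, take $Y_x$ irreducible. It is not $E$, since $|Z_w|\ne2$. The Steinberg module has dimension $8$ and is free over $T$, so it is excluded by \eqref{orb}.
\end{proof}

For the rest of this section $Y_x\cong E$ and $Z_w=\la e_w\ra$, and $e_a$ corresponds to the vector $a$.

\begin{lemma}
We have $m\ge2$.
\end{lemma}
\begin{proof}
Suppose that $m=1$. For any two points of $w$, commutation is the symplectic form on the $K_w$-module $E/w$. Hence $W_w=Y_xY_yX$, where $X=Z(W_w)$ and $X/Z_w$ is trivial or isomorphic to $E/w$. So $[Q_x,Y_y]\le W_w\cap Q_x=Y_xX$. As $Y_y$ acts nontrivially on $\cC$, we have $X\not\le G_2(x)$.

An element of $Y_y\setminus Q_x$ centralises the subgroup $M_x/Y_x$ of index $2$ in $Q_x/Y_x$. So $G(x)$ has only one noncentral chief factor there, and it has dimension $3$. Thus an element $d\in K_w$ of order $3$ has three nontrivial composition factors on $Q_w$, and all three lie in $W_w$. So $Q_w=W_wC_{Q_w}(d)$. As $[X,Q_w]\le Z_w$, the group $C_{Q_w}(d)$ centralises $X=Z_w\times[X,d]$, and hence so does $Q_w$. Finally $Q_x$ commutes with $K_w$ on the absolutely irreducible module $[X,d]$. So $X\le\Om_x\le G_2(x)$, a contradiction.
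\end{proof}

Put $D_{x,w}=Z_w[W_w,Q_x]$. This group has order $8$, and $D_{x,w}/Z_w\cong E/w$ as a $G(x,w)$-module.

\begin{lemma}
For every critical path, $Y_m$ fixes $x_0$.
\end{lemma}
\begin{proof}
Suppose that $t\in Y_m$ moves $x_0$. Then $|[Y_0,t]|=4$, while $[Y_0\cap Q_{w_m},t]\le Z_{w_m}$. So $Y_0$ moves $x_m$ and $e_{w_m}\in[Y_0,t]$. By symmetry,
\[
D:=[Y_0,Y_m]=D_{x_1,w_1}=D_{x_{m-1},w_m}.
\]

Let $m\ge3$. Then $V_0$ is abelian and contains $D$. It fixes $w_{m-1}$ and centralises $e_{w_m}$, so it fixes $x_{m-1}$ and $w_m$. As it centralises $D/Z_{w_m}$, it lies in $Q_{m-1}Q_{w_m}$. So $[V_0,t]\le D\le V_0$, against Lemma \ref{F}.

So $m=2$. Then $D$ is normal in $G(x_1)$, and so equals $Y_1$. Thus $W_w=Y_xY_y$ and $[V_x,Q_x]\le Y_x$. For a flag $(a,\alpha)$ at $x$, let $v_{a,\alpha}$ represent the nontrivial element of $W_a/Y_x$ fixed by the stabiliser of $\alpha$ in $K_a$. The group $W_a/Y_x$ embeds in $\cC$, necessarily as $a^\perp$, so $v_{a,\alpha}$ has word $\alpha$.

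Let $a\neq a'$. The commutator $[v_{a,\alpha},v_{a',\alpha'}]$ lies in $\la a'\ra$ if $a'\in\alpha$, and in $\alpha'\setminus\la a'\ra$ otherwise, and symmetrically. So it is trivial if $\alpha=\alpha'$, and is the nonzero vector of $\alpha\cap\alpha'$ otherwise.

Take distinct lines $a,a'$ in a plane $\alpha\not\ni w$, and put $g=v_{a,\alpha}v_{a',\alpha}$. Then $g\in G_2(x)$, and $g$ centralises $W_b$ exactly when $b\notin\{a,a'\}$. In particular $g\in Q_y$. The commutator formula at $y$ gives $h\in V_y\cap Q_w$ acting nontrivially on $E_x$. Now $[g,h]\in Y_y\cap G_2(x)=Z_w$, so $h$ preserves $\{a,a'\}$. But $h$ moves $\alpha$.
\end{proof}

\begin{lemma}
We have $Z(G(w))=1$.
\end{lemma}
\begin{proof}
Otherwise, by the preceding lemmas, every critical path has $[Y_0,Y_m]=Z_{w_1}=Z_{w_m}$. As $Y_1\cap Y_2=Z_{w_2}$, this forces $m\ge4$. Let $t\in Y_m$ move a line $w_0\ni x_0$. Then $W=W_{w_0}$ centralises $Y_{m-1}$, for otherwise $e_{w_0}=e_{w_{m-1}}$ would commute with $t$.

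Put $W^*=W\cap Q_{w_m}$, so that $[W^*,t]\le Z_{w_m}\le Y_0$. Since $t$ does not normalise $W$, the group $W^*=W\cap W^t$ has index $2$ in $W$. It is $Q_0$-invariant, so it contains $D_{x_0,w_0}$. Thus $Y_0D_{x_0,w_0}$ is normalised by $t$, and so by $G(x_0)$. As $L_3(2)$ acts trivially on a module of order at most $4$, we get $D_{x_0,w_0}=Y_0$.

An element $v\in W\setminus W^*$ moves $x_m$. So $Y_{m-1}=Z_{w_m}[v,Y_m]\le V_0$, and $U_0$ centralises $Y_{m-1}$. As $U_0$ fixes $w_{m-2}$ and centralises $e_{w_{m-1}}$, it fixes $x_{m-2}$, and then $x_{m-1}$. So $U_0\le Q_{m-1}$ and $[U_0,t]\le Y_{m-1}\le V_0$, against Lemma \ref{F}(2).
\end{proof}

\section{The dual module}\label{sec:dual}

By Lemma \ref{two} it remains to exclude $Y_x\cong E^*$ with $Z(G(w))=1$. Here $Z_w=w^\perp$, and its involutions are the planes through $w$. The image of $Y_x$ on $E_y$ is $K_w$-invariant of order at most $2$, so $m\ge2$. Put $2^\delta=|W_w:Z_w|$, so that $\delta\in\{2,3\}$, and
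\[
s_w=v_yv_z,\qquad D_{x,w}=Z_w\la s_w\ra,\qquad V_x^+=Y_x\la s_a:a\ni x\ra .
\]
Then $[W_w,Q_x]\le D_{x,w}$, $[V_x,Q_x]\le V_x^+$ and $[V_x^+,Q_x]\le Y_x$. If $\delta=2$, then $D_{x,w}=V_x^+=Y_x$.

If $\delta=3$, then $[s_w,Q_x]=Z_w$. For otherwise $M_x$, and so also $M_y$, would centralise $Z_w\la v_xv_yv_z\ra$, and the fixed points of $O^2(K_w)$ in this group would lie in $Z(G(w))$. So for $\delta=3$ the seven cosets $s_aY_x$ are distinct. For either value of $\delta$ it follows that $W_a\cap W_b=Y_x$ for distinct lines $a,b\ni x$.

We call a critical path \emph{fixed} if $t$ fixes $x_0$, and \emph{moved} otherwise. In the second case $\rho\in D_{x_1,w_1}\setminus Z_{w_1}$.

\begin{lemma}
We have $m\ge3$.
\end{lemma}
\begin{proof}
If $m=2$, then every path $y,x,y'$ is critical. If these are fixed, then $V_x\le G_2(x)$ and each $s_a$ is central in $V_x$. So $[Q_y,V_y]\le V_y^+$ is elementary abelian, against Lemma \ref{square}. If they are moved, then $\rho\in W_{xy}\cap W_{xy'}=Y_x$ and $\rho\notin Z_{xy}$. But $G(y,x,y')$ fixes $\rho$, and the only plane that it fixes is $\la xy,xy'\ra$.
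\end{proof}

Thus $V_x$ is abelian. If $t$ moves $ux_0$ and $u$ gives no shift, then $v_u\in Q_{m-1}$, and so $[v_u,t]\in D_{x_{m-1},w_m}$. In particular, a moved path with no shift has $V_0\le Q_{m-1}$.

\begin{lemma}
We have $\delta=2$.
\end{lemma}
\begin{proof}
Let $\delta=3$. Both $V_x^+/Y_x$ and $V_x/V_x^+$ are quotients of $\Pi$, and the second is large. Indeed, suppose that the product of the $v_a$ over the four lines outside a plane lies in $V_x^+$. Its commutator with an element whose word is another plane is $s_as_b$ modulo $Y_x$, for two distinct lines $a,b$. This gives $s_as_b\in Y_x$, which is false.

In particular $Y_x\cap V_y^+=Z_w$. So $[V_x^+\cap V_y^+,Q_w]\le Z_w$, and
\begin{equation}\label{plus}
(V_x^+\cap V_y^+)Y_x/Y_x\le C_{V_x^+/Y_x}(T).
\end{equation}
The right side has index at least $4$ and contains no $s_aY_x$ with $a\ne w$.

We claim that every critical path has a shift. Suppose that a fixed path has none. The commutators $[v_u,t]$ lie in a group of order $8$ containing $\rho\in Y_0$, so they span a group of order at most $4$ modulo $Y_0$. But they span a group of order $4$ modulo $V_0^+$, and the span also contains $s_as_{a^t}\in V_0^+\setminus Y_0$ for a line $a$ moved by $t$.

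Suppose that a moved path has none, and put $I=V_0\cap V_0^t$. Then $|V_0:C_{V_0}(t)|\le8$, while $|V_0^+:C_{V_0^+}(t)|\ge8$ by \eqref{plus}. So $V_0=V_0^+I$. Also $|V_0:I|\le4$, since $v_0\in I$ is not centralised by $t$. Hence the $2$-group $[Q_{w_1},O^2(K_{w_1})]$ centralises $V_0/I$. It contains elements of $Q_0$ with each word in $w_1^\perp$, so every $s_a$ lies in $I$. Thus $V_0=I$, against Lemma \ref{F}.

So there is a chain. For $i<0$, the element $\rho_i\in D_{x_{i+1},w_{i+1}}$ commutes with $t_{i+1}$, which moves $w_{i+1}$. This forces $\rho_i\in Y_{i+1}$: use $W_a\cap W_b=Y_x$ if $t_{i+1}$ fixes $x_{i+1}$, and \eqref{plus} otherwise. Since $D_{x,w}\cap Y_x=Z_w$, we get $\rho_i\in Z_{w_{i+1}}$. For $i\le-m$, Lemma \ref{chain}(1) gives $\rho_i\in Z_{w_j}$ for $i+2\le j\le i+m-1$. Then $\rho_i\in Y_{i+m-1}\cap D_{x_{i+m-1},w_{i+m}}=Z_{w_{i+m}}$. This contradicts Lemma \ref{chain}(2).
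\end{proof}

Lemma \ref{quad} now applies. We also have, along any path,
\begin{equation}\label{fix}
\text{if $g$ fixes $w_j$ and centralises $Y_l$, where $j\le l\le j+2$, then $g\in Q_l$.}
\end{equation}
Indeed, an element of $Y_{i+1}\setminus Y_i$ determines $x_{i+1}$ among the points collinear with $x_i$. By Lemma \ref{quad}(1), it also determines $x_i$ among the points of $w_i$. Since $Y_l$ contains elements of $Y_l\setminus Y_{l-1}$ and of $Y_{l-1}\setminus Y_{l-2}$, \eqref{fix} follows.

\begin{lemma}\label{noshift}
If a fixed path has no shift, then $V_x/Y_x$ is small, $V_0$ centralises $Y_{m-1}$, and $|V_0\cap Y_{m-1}|=4$.
\end{lemma}
\begin{proof}
The group $V_0\cap Y_{m-1}$ contains $\rho\in Y_0$, and contains $[v_u,t]\notin Y_0$ whenever $t$ moves $ux_0$. Suppose that $Y_{m-1}\le V_0$. If $m=3$, this contradicts Lemma \ref{quad}(1). If $m\ge4$, then $U_0\le Q_{m-1}$ by \eqref{fix}, so $[U_0,t]\le Y_{m-1}\le V_0$, against Lemma \ref{F}(2). So the intersection has order $4$ and $t$ is a transvection on $V_0/Y_0$. The other claims follow from Lemma \ref{mod}.
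\end{proof}

\begin{lemma}
We have $m\ne3$.
\end{lemma}
\begin{proof}
Let $m=3$, so that $V_y\le Q_x$ and $1\neq[V_x,V_y]\le Z_w$. Let $a\ni x$ and $a'\ni y$ be lines other than $w$, lying in planes $\alpha$ and $\alpha'$ through $w$. By invariance under $M_x$ and $M_y$, the commutator $[v_a,v_{a'}]$ is a function $\beta(\alpha,\alpha')$ of the planes. By invariance under $G(w)$, it is the same for any two points of $w$, and
\[
\beta(\alpha,\alpha)=\epsilon\alpha,\qquad \beta(\alpha,\alpha')=\epsilon'(\alpha+\alpha')\quad(\alpha\ne\alpha'),
\]
for some $\epsilon,\epsilon'\in\{0,1\}$.

If $\epsilon'=0$, then each critical path lies in the plane $\rho$. So it is fixed and has no shift. Lemma \ref{noshift} then gives $[V_0,Y_2]=1$, and so $[V_0,V_1]=1$. Hence $\epsilon'=1$.

For each flag $(a,\alpha)$ at $x$, choose a point $u\neq x$ of $a$. Let $v_{a,\alpha}\in V_u$ be a generator belonging to another line through $u$ in the plane $\alpha$. The formula for $\beta$ shows that $v_{a,\alpha}\in Q_x$ has word $\alpha$.

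Put $N_x=C_{V_x}(V_y)=C_{V_x}(V_z)$, and define $N_y$ and $N_z$ in the same way. Let $v'=v_{w',\alpha'}\in V_{y'}$ interchange $y$ and $z$. As $N_y\le Q_{y'}$, we have $[N_y,v']\le Y_{y'}$. This commutator lies in $N_yN_z$, so it centralises $V_y$ and hence lies in $Z_{w'}\le N_y$. Therefore $N_y=N_z=N_x$. We denote this group by $N_w$, and note that $[V_y,Q_w]\le N_w\le V_x$.

Given a flag $(a,\alpha)$, choose a flag $(a',\alpha')$ with $a'\in\alpha$ and $a\notin\alpha'$. Then $[v_{a,\alpha},v_{a',\alpha'}]\in N_{a'}\le V_x$, and $v_{a',\alpha'}\in Q_x\setminus Q_a$. It follows that $[U_x,Q_x]\le V_x$, so $U_x$ has class at most $3$. Comparing the actions on $V_u$ gives
\begin{equation}\label{swap}
[v_{a,\alpha},\sigma]\equiv v_b \pmod{N_a}\qquad(\sigma\in Q_x\setminus Q_a,\ b\in\alpha\setminus\la a\ra).
\end{equation}

The preimage of $N_a/Y_x$ in $\Pi$ is easily read off from $\beta$. If $\epsilon=0$, it is the space fixed by the transvections with centre $a$. If $\epsilon=1$, it is the preimage of $\la a\ra\le E$. In both cases, for the three lines of a plane, the intersection of two of the groups $N_a$ lies in the third.

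Let $w,w',w''$ be the lines of a plane $\pi$. Put $v=v_{w,\alpha}$, $v'=v_{w',\alpha'}$ and $v''=v_{w'',\pi}$, where $\alpha,\alpha'\ne\pi$. As $v''\in Q_w$, we have $[v,v'']\in N_w$, and $[v,v'']\equiv v_w$ modulo $N_{w''}$ by \eqref{swap}. So $[v,v'']\equiv v_w$ modulo $N_{w'}$, and $[v,v'',v']=\pi+\alpha'$. Similarly $[v',v'',v]=\pi+\alpha$.

Let $b$ be the line common to $\alpha$ and $\alpha'$. By \eqref{swap}, $[v,v']\equiv v_b$ modulo $N_w\cap N_{w'}\le N_{w''}$. So
\[
[v,v',v'']=\pi+\la w'',b\ra=\pi+\alpha+\alpha'.
\]
The three triple commutators have sum $\pi\neq0$, against the Hall--Witt identity.
\end{proof}

\begin{lemma}
We have $m\ne4$.
\end{lemma}
\begin{proof}
Let $m=4$. For $y,y'\sim x$ on different lines $w,w'$, we have $[V_y,V_{y'}]=Y_y\cap Y_{y'}=\la\pi\ra$, where $\pi=\la w,w'\ra$. In particular $U_x'\le Y_x$.

Suppose that all critical paths are fixed. Then each has $\rho\in Z_{w_1}\cap Z_{w_2}\cap Z_{w_3}$, and as in Lemma \ref{chain}(2) none has a shift. So $V_1/Y_1$ is small. But $V_3$ centralises $v_{w_2}$ and the four $v_a$ with $a\ni x_1$ outside the plane $\rho$. Hence $[V_1,V_3]=1$, a contradiction.

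So take a moved path, and write $x=x_0$, $y=x_1$ and $z=x_0^t$. The group $V^*=C_{V_x}(Y_3)$ has index at most $2$ in $V_x$, and $[V^*,t]\le Y_3\cap V_xV_z$. If $V^*\neq V_x$, this intersection lies in $Z_{w_3}$, because $V_xV_z$ is abelian. In either case $|V_x:C_{V_x}(t)|\le8$.

On the other hand, $C_{V_x}(t)$ is a proper subgroup of $V_x\cap V_z$. So $|V_x:I_w|=4$ and $Z_{w_3}\le[V_x,t]$. As $Z_{w_3}$ meets $V_y\setminus I_w$, we get $V_y\le V_xV_z$. It follows that $[U_x,Q_x]\le V_x$. Moreover, invariance under $G(y,x,y')$ shows that the commutator map $V_y/I_w\times V_{y'}/I_{w'}\to\la\pi\ra$ is nontrivial exactly on opposite flags.

Put $J=C_{U_x}(V_y)$. The group $U_x$ acts on $V_y$ through $\mathrm{Hom}(V_y/I_w,Z_w)$, on which $Q_w$ is trivial. So $J\ge[U_x,Q_w]$. As $J\le Q_2$ and $t\in V_3$, we have $[J,t]\le V_2$. Both $J$ and $J^t$ centralise $V_xV_yV_z$, so $[J,t]\le C_{V_2}(V_x)$. This last group contains $I_{w_2}\le V_y$ with index $2$.

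Hence $J^*=\{g\in J:[g,t]\in V_y\}$ has index at most $2$ in $J$, and $J^*\le U_x\cap U_z$. So $(J^*)'\le Y_x\cap Y_z=w^\perp$. Thus the form obtained by evaluating commutators at $w$ vanishes on $J^*$. But it has rank at least $4$ on $J$ by Lemma \ref{flag}.
\end{proof}

\begin{lemma}\label{last}
The case $m\ge5$ does not occur.
\end{lemma}
\begin{proof}
Here $U_x$ is abelian. In a chain, Lemma \ref{chain}(1) would give $\rho_i\in Z_{w_{i+2}}\cap Z_{w_{i+3}}\cap Z_{w_{i+4}}$ for $i\le-m$. Then $\rho_i$ would be independent of $i$, against Lemma \ref{chain}(2). So some critical path has no shift.

Suppose that it is moved. Then $[V_0,t]\le Y_{m-1}$, and $|V_0:C_{V_0}(t)|\ge8$ by Lemma \ref{quad}(1). So $Y_{m-1}=[V_0,t]\le U_0$. By \eqref{fix}, $U_0\le Q_{m-1}$. Thus $t$ normalises $U_0$, against Lemma \ref{F}.

So the path is fixed, and Lemma \ref{noshift} applies. Let $t$ move $w_0=ux_0$. As $Y_{m-1}$ centralises $V_0$, it lies in $Q_u$, and $[V_u,Y_{m-1}]\le Y_u$. As $V_u$ fixes $w_{m-2}$, this commutator is a product of elements of groups $Y_{u'}$ with $d(u',x_m)\le4$. So it commutes with $t$, and
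\begin{equation}\label{axis}
[V_u,Y_{m-1}]\le Y_u\cap Y_{u^t}=Z_{w_0}\cap Z_{w_1}.
\end{equation}

Since $V_u$ centralises the hyperplane $V_0\cap Y_{m-1}$ of $Y_{m-1}$, the group $V^*=C_{V_u}(Y_{m-1})$ has index at most $2$ in $V_u$. By \eqref{fix}, $[V^*,t]\le Y_{m-1}$. Either $[V^*,t]\le V_0$, or $Y_{m-1}\le U_0$ and $V^*=V_u$. In both cases $t$ centralises a subgroup of index at most $2$ in $V_uV_0/V_0$. So $U_x/V_x\cong E^*$ by Lemma \ref{quad}(3). Each coset of $V_x$ in $U_x$ thus meets $V_y$ for points $y$ on different lines, and hence $[U_x,G_3(x)]\le Y_x$.

If $m=5$, then $1\ne[U_x,U_y]\le Y_x\cap Y_y=Z_w$. As $V_xV_y$ has index $2$ in both abelian groups $U_x$ and $U_y$, this commutator has order $2$. That is impossible, since it is $K_w$-invariant.

So $m\ge6$. A plane $\alpha\not\ni w_1$ at $x_0$ contains two lines moved by $t$, and they span different planes with $w_1$. By \eqref{axis}, $Y_{m-1}$ centralises the coset of $V_0$ in $U_0$ that corresponds to $\alpha$. These planes span $E^*$, so $Y_{m-1}$ centralises $U_0$.

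By \eqref{fix}, $[U_0,t]\le Y_{m-1}$. As $[U_0,t]\not\le V_0$, we get $Y_{m-1}\le U_0$. So $U_u$ centralises $Y_{m-1}$. It also fixes $w_{m-3}$, and \eqref{fix} gives $[U_u,t]\le Y_{m-1}\le U_0$. This contradicts Lemma \ref{F}(2).
\end{proof}

Thus Case I leads to rows 1--6, and Case II to rows 1, 7 and 8.

\section{Completions}\label{sec:ex}

We finish the proof of Theorem \ref{main} by realising each entry. It suffices to give a faithful amalgam with the correct local actions, since its universal completion acts on a tree.

\emph{Row 1.} For a nonzero submodule $\cC$ of $\Pi$, let $C_3^7\rtimes(\cC\rtimes L_3(2))$ act on the vertices and triangles of the Hamming graph $H(7,3)$. For $\cC=0$, let $A_7$ act on the points and lines of $\mathrm{PG}(3,2)$.

\emph{Row 2.} In $G_2(3)$, let $G(x)$ be the maximal subgroup $2^3{\cdot}L_3(2)$, and let $G(w)$ be the centraliser of an involution of $O_2(G(x))$. This centraliser is $SO_4^+(3)$, of order $576$, and has no quotient of order $3$ \cite{Atlas}. Here $G_1(x)\cong E$ is irreducible and does not embed in $\Pi$, so $G_2(x)=G_1(x)$.

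\emph{Row 3.} Let $M$ be the indecomposable $4$-dimensional module for $L=L_3(2)$ with submodule $E$. Then $L$ acts on $M\setminus E$ as $L_2(7)$ does on the projective line. Fix $e\in E\setminus\{0\}$ and $\sigma\in M\setminus E$, and put
\[
P=M\rtimes L,\qquad S=C_L(e),\qquad K=E\rtimes S,\qquad B=M\rtimes S=K\rtimes\la\sigma\ra .
\]
Then $K$ is the Weyl group of type $D_4$. It has three normal elementary abelian subgroups of order $8$, among them $E$ and $\la e\ra\times O_2(S)$, and triality permutes them transitively.

As $O_2(S)$ is semiregular on $M\setminus E$, the element $\sigma$ interchanges the two other than $E$. So $\sigma$ and a suitable conjugate generate a dihedral subgroup of $\mathrm{Aut}(K)$ containing an element $\theta$ of $3$-power order that cycles the three. It has order $3$, since it acts faithfully on $O_2(K)\cong2^{1+4}_+$.

Put $R=K\rtimes\la\theta,\sigma\ra$. A subgroup of $B$ normal in $P$ and $R$ lies in $E\cap E^\theta=\la e\ra$, so it is trivial. The amalgam $\{P,R\}$ has $G_1(x)=M$ and $G_2(x)=E$.

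\emph{Row 4.} Keep this notation, and let $N=\la n_1,n_2,n_3\ra$ be the permutation module for $R/K\cong S_3$, with $B$ fixing $n_1$. Put
\[
\hat R=(N\rtimes R)/\la n_1n_2n_3e\ra,\qquad \hat P=\la n_2,n_3\ra\rtimes P,
\]
where $P$ interchanges $n_2$ and $n_3$ with kernel $E\rtimes L$. We amalgamate these over $\la n_2,n_3\ra\rtimes B$. A common normal subgroup lies in $NE\cap NE^\theta=N$. The core of $N$ in $\hat P$ is $\la n_2,n_3\ra$, whose core in $\hat R$ is trivial. So the amalgam is faithful. It has $|G_2(x)|=2^5$, which occurs only in row 4.

\emph{Row 5.} In $\Om_8^+(2)\rtimes S_3$, let $P_0$ be the minimal parabolic subgroup for the central node of the Dynkin diagram. Let $P_{01}$ be the parabolic subgroup for that node and one end node, and let $\tau$ be the graph automorphism interchanging the other two end nodes. Put $G(w)=P_0\rtimes S_3$ and $G(x)=P_{01}\la\tau\ra$. Then $|G_1(x)|=2^{10}$, which occurs only in row 5.

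\emph{Row 6.} Let $L_3(2)\wr S_3$ act on the maximal cliques and vertices of $H(3,7)$.

\emph{Row 7.} Let $Sp_6(2)$ act on the totally isotropic subspaces of dimensions $3$ and $2$. Here $G_1(x)$ is the space of symmetric $3\times3$ matrices, and $G_2(x)$ consists of the alternating ones.

\emph{Row 8.} These are the amalgams of \cite{GIMP}.

\end{document}
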